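\documentclass[prl,twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{\boldmath
Direct $CP$ Violation in Kaon Decay as Yardstick
for Enhanced $B \to \mu\bar\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extra Yukawa couplings of a second Higgs doublet can raise
${\cal R}_B^{\mu/\tau} = {\cal B}(B\to\mu\bar\nu)/{\cal B}(B\to\tau\bar\nu)$
above 0.0045, but the size of the key coupling $\rho_{tu}$ has had to be guessed.
We show that $\rho_{tu}$ shifts $\varepsilon'/\varepsilon$ upward at tree level.
Barring cancellation against other couplings,
this gives $|\rho_{tu}| < 0.07$ at $m_{H^+} = 300$~GeV, about half the LHC limit,
and a sum rule that ties an excess in $B\to\mu\bar\nu$ to $\varepsilon'/\varepsilon$.
The sum rule lets a coupling $|\rho_{\tau\mu}| \le 0.02$ double the ratio
for $m_{H^+}$ up to 3.7~TeV, and no further.
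We also give a $Z_2$ model without lepton flavor violation
in which doubling persists to 50~TeV with couplings of at most unit strength.
This is about 4\% short of the largest mass that any such couplings permit.
\end{abstract}

\maketitle

\paragraph{Introduction.---}

The Large Hadron Collider (LHC) has found one Higgs boson,
and no other particle beyond those of the Standard Model (SM).
A second doublet may yet exist.
Without Natural Flavor Conservation~\cite{GW},
one has the general two Higgs doublet model (g2HDM),
where each type of charged fermion has an extra Yukawa matrix $\rho$.
Its elements must be learned from data,
and leptonic $B$ decays are a good place to look.

Belle and Belle~II have recently reported~\cite{Belle26}
\begin{equation}
 {\cal B}(B\to\mu\bar\nu) = (4.4 \pm 1.9 \pm 1.0)\times 10^{-7},
\label{eq:exp}
\end{equation}
with an upper limit of $6.7\times10^{-7}$ at 90\% C.L.
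This is 1.6 times the SM value of $4.18\times10^{-7}$,
obtained with $|V_{ub}| = 3.82\times10^{-3}$.
Both $|V_{ub}|$ and the decay constant cancel in the ratio to $B\to\tau\bar\nu$,
\begin{equation}
 {\cal R}_B^{\mu/\tau}\big|^{\rm SM}
 = \frac{m_\mu^2 (m_B^2 - m_\mu^2)^2}{m_\tau^2 (m_B^2 - m_\tau^2)^2} \cong 0.0045,
\label{eq:RSM}
\end{equation}
which also holds in 2HDM~II~\cite{Hou93}.

Hou, Kohda, Modak and Wong~\cite{HKMW} showed that g2HDM could double this ratio.
Their mechanism combines a $V_{tb}/V_{ub}$ enhancement of $\rho_{tu}$
with a $\bar\nu_\tau$ final state from $\rho_{\tau\mu}$
(wrong-flavor neutrinos had been discussed earlier in supersymmetry~\cite{LFVsusy}).
Having no yardstick for $\rho_{tu}$, they took it to be near 0.015,
and found an enhancement for $m_{H^+} = 300$--600~GeV.
They judged the $\bar\nu_\mu$ mechanism marginal,
and $B\to\mu\bar\nu$ to be the unique low energy probe.

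Limits on $\rho_{tu}$ have since come from the LHC.
A recast of same-sign top data gives $|\rho_{tu}| \lesssim 0.13$--0.15
for neutral scalars of 200--400~GeV split by 50~GeV~\cite{HHM},
and ATLAS and CMS exclude mass ranges at
benchmarks such as $\rho_{tu} = 0.2$ and 0.4~\cite{LHC}.
The same-sign signal fades when the neutral scalars are degenerate.
Studies of $\varepsilon'/\varepsilon$ in g2HDM~\cite{CN,IO,HK}
have concentrated on loop effects.
The four-quark operator that we need is known to be
tightly bounded by $\varepsilon'/\varepsilon$~\cite{BBSS,Master},
and $H^+$ exchange was invoked to raise $\varepsilon'/\varepsilon$
in a three-doublet model~\cite{MMR}.
To our knowledge, this has not been turned into a limit on $\rho_{tu}$,
nor connected with $B\to\mu\bar\nu$.

In this Letter we make that connection.
It yields a tighter limit on $\rho_{tu}$,
and replaces the estimate of Ref.~\cite{HKMW} by a sum rule.
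We then show that a symmetry can support much larger lepton couplings,
which extends the mass range of the effect by nearly two orders of magnitude.

\paragraph{Formalism.---}

With $V$ the CKM matrix and $L,R = (1\mp\gamma_5)/2$,
the $H^+$ couplings are
\begin{equation}
 {\cal L} = H^+\bigl[\bar u\,(\rho^{u\dagger} V L - V\rho^d R)\,d
            - \bar\nu\,\rho^\ell R\,\ell\bigr] + {\rm H.c.}
\label{eq:L}
\end{equation}
We take $V_{ud}$ and $V_{us}$ real and positive, and define
\begin{equation}
 g_j = \sum_{i=u,c,t} \rho_{iu}^* V_{ij}, \qquad
 q = g_b + (V\rho^d)_{ub},
\label{eq:g}
\end{equation}
so that $g_j$ is the $\bar u_R d_{jL} H^+$ coupling.
The $B\to\ell\bar\nu$ rate, summed over neutrino flavor
and divided by its SM value, is~\cite{HKMW}
\begin{equation}
 r_\ell = \sum_{\ell'} \Bigl|\delta_{\ell'\ell}
          - z\,\frac{\rho_{\ell'\ell}^*}{\lambda_\ell}\Bigr|^2,
 \quad
 z = \frac{m_B^2}{m_{H^+}^2}\,\frac{q}{\lambda_b V_{ub}},
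\label{eq:r}
\end{equation}
where $\lambda_f = \sqrt2 m_f/v$ with $v \cong 246$~GeV,
and $m_u$ is neglected next to $m_b$.
Couplings are given at the scale $m_{H^+}$ unless stated otherwise.
We write $\hat{\cal R} = r_\mu/r_\tau$ for
${\cal R}_B^{\mu/\tau}$ in units of its SM value.

The coupling $\rho_{tu}$ that feeds $g_b$ also feeds $g_s$ and $g_d$.
Integrating out $H^+$ therefore gives, with color indices $\alpha,\beta$,
\begin{align}
 {\cal L}_{\Delta S=1}
 &= \frac{g_s^* g_d}{m_{H^+}^2}\,(\bar s_\alpha R u_\alpha)(\bar u_\beta L d_\beta)
  = -\frac{g_s^* g_d}{2m_{H^+}^2}\,\widetilde O, \nonumber\\
 \widetilde O &= (\bar s_\alpha\gamma^\mu L d_\beta)(\bar u_\beta\gamma_\mu R u_\alpha),
\label{eq:O}
\end{align}
by a Fierz identity.
This left-right operator has a chirally enhanced $\Delta I = 3/2$ matrix element,
to which $\varepsilon'/\varepsilon$ is very sensitive.
We use the result of Ref.~\cite{Master}, Eq.~(11) and Table~I:
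a term $C\,\widetilde O/{\rm TeV}^2$ in the Lagrangian at $\mu_0 = 160$~GeV
shifts $\varepsilon'/\varepsilon$ by
\begin{equation}
 \Delta = -(436 \pm 35)\,{\rm Im}\,C.
\label{eq:master}
\end{equation}

Between $m_{H^+}$ and $\mu_0$ we include QCD running at leading logarithm.
Quark masses and scalar current couplings grow by
\begin{equation}
 \eta = \Bigl[1 + \frac{7\alpha_s(\mu_0)}{2\pi}\ln\frac{m_{H^+}}{\mu_0}\Bigr]^{4/7},
\label{eq:eta}
\end{equation}
where $\alpha_s(\mu_0) = 0.109$.
This gives $\eta = 1.04$, 1.12, 1.28 and 1.35 at 0.3, 1, 14 and 50~TeV.
The coefficient of $\widetilde O$ has twice the mass anomalous dimension~\cite{BMU},
so it grows by $\eta^2$.
We neglect electroweak running above $\mu_0$,
as well as mixing into QCD penguins,
which are isoscalar and carry little weight in $\Delta$.

\paragraph{Results.---}

We begin with the range of the ratio for arbitrary Yukawa matrices.
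Define
\begin{equation}
 \rho_\ell = \Bigl(\sum_{\ell'}|\rho_{\ell'\ell}|^2\Bigr)^{1/2},
 \qquad x_\ell = |z|\,\frac{\rho_\ell}{\lambda_\ell}.
\end{equation}
By Eq.~(\ref{eq:r}), $\sqrt{r_\ell}$ is the distance between
a unit vector and a vector of length $x_\ell$.
Hence $|1-x_\ell| \le \sqrt{r_\ell} \le 1+x_\ell$, and for $x_\tau<1$,
\begin{equation}
 \Bigl(\frac{1-x_\mu}{1+x_\tau}\Bigr)^2 \le \hat{\cal R}
 \le \Bigl(\frac{1+x_\mu}{1-x_\tau}\Bigr)^2 .
\label{eq:range}
\end{equation}
The whole interval is covered by a diagonal $\rho^\ell$
as the phases of $\rho_{\mu\mu}$ and $\rho_{\tau\tau}$ vary.
If instead $\rho_{\mu\mu} = 0$, then $r_\mu = 1+x_\mu^2$.
With $m_b(\mu_0) = 2.73$~GeV,
\begin{align}
 x_\mu &= \eta\,|q|\,\rho_\mu\,\frac{M^2}{m_{H^+}^2}, \nonumber\\
 M^2 &= \frac{m_B^2}{\lambda_\mu\lambda_b(\mu_0)|V_{ub}|} \cong 767~{\rm TeV}^2 .
\label{eq:x}
\end{align}

The kaon effect is tied to $g_b$ by CKM unitarity.
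Define $J_t = {\rm Im}(V_{ts}^*V_{td}) \cong 1.42\times10^{-4}$~\cite{PDG},
$\xi_c = |\rho_{cu}/g_b|$ and $\xi_u = |\rho_{uu}/g_b|$.
We claim that
\begin{align}
 &{\rm Im}(g_s^* g_d) = J_t\,|g_b/V_{tb}|^2\,(1+\kappa), \nonumber\\
 &|\kappa| \le 27\,\xi_c + \xi_u\,(305 + 7100\,\xi_c + 1700\,\xi_u).
\label{eq:kappa}
\end{align}
To prove it, note that $\sum_j g_j V_{uj}^* = \rho_{uu}^*$.
Multiplying by $g_s^*$ and taking the imaginary part,
\begin{equation}
 V_{ud}\,{\rm Im}(g_s^* g_d) = {\rm Im}\bigl[g_s^*\,(\rho_{uu}^* - V_{ub}^*\, g_b)\bigr].
\label{eq:unit}
\end{equation}
Next write $V_{tb}\,g_s = V_{ts}\,g_b + \delta$.
The $\rho_{tu}$ terms cancel in $\delta$,
and the coefficients of $\rho_{cu}^*$ and $\rho_{uu}^*$ are $2\times2$ minors of $V$.
Each minor has the modulus of the complementary element, so
\begin{equation}
 |\delta| \le |V_{ud}\,\rho_{cu}| + |V_{cd}\,\rho_{uu}|.
\label{eq:delta}
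\end{equation}
Orthogonality of the $u$ and $t$ rows gives
${\rm Im}(V_{ts}^*V_{ub}^*V_{tb}) = -V_{ud}J_t$.
The part of Eq.~(\ref{eq:unit}) that is free of $\delta$ and $\rho_{uu}$
is therefore $V_{ud}J_t|g_b/V_{tb}|^2$.
The remainder has modulus at most
\begin{equation}
 \frac{|V_{ub}\,g_b\,\delta| + |\rho_{uu}|\,(|V_{ts}\,g_b| + |\delta|)}{|V_{tb}|}.
\end{equation}
Inserting Eq.~(\ref{eq:delta}), $V_{ud} = 0.974$, $|V_{cd}| = 0.225$
and $|V_{ts}| = 0.041$ gives Eq.~(\ref{eq:kappa}).

From now on we set $|V_{tb}| = 1$.
Eqs.~(\ref{eq:O}), (\ref{eq:master}) and (\ref{eq:kappa}) combine into
\begin{equation}
 \Delta = 0.031\,(1+\kappa)\,\eta^2 |g_b|^2\,\Bigl(\frac{\rm TeV}{m_{H^+}}\Bigr)^2 .
\label{eq:Delta}
\end{equation}
Let us adopt the approximation of Ref.~\cite{HKMW} and drop
$\rho_{cu}$, $\rho_{uu}$ and $\rho^d$; their effects are assessed in the Discussion.
Then $\kappa = 0$ and $|q| = |g_b| = |\rho_{tu}|$.
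The shift is now {\it positive for every phase of} $\rho_{tu}$,
since the $CP$ violation comes from $V$ alone.

The sign and size can be checked independently.
In the usual penguin basis, $\widetilde O = Q_8/6 + Q_6/12$ up to a charm term.
Eq.~(\ref{eq:O}) then opposes the SM $Q_8$ contribution,
which is known to lower $\varepsilon'/\varepsilon$.
Using Eqs.~(14) and (15) of Ref.~\cite{IO} at 1~TeV
in place of our Eq.~(\ref{eq:master})
gives a shift of the same sign that is 17\% larger.

In units of $10^{-4}$, the measured $\varepsilon'/\varepsilon$ is $16.6\pm2.3$~\cite{Kexp}.
The SM estimates (see Ref.~\cite{BBLS} for a review) are
$21.7\pm8.4$ from lattice QCD~\cite{RBC},
$14\pm5$ from chiral perturbation theory~\cite{CGPR},
and $5\pm2$ from dual QCD~\cite{Buras}.
The corresponding $2\sigma$ upper limits on $\Delta$ are 12, 14 and 18.
We take the weakest, $\Delta < 1.8\times10^{-3}$, and obtain
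\begin{equation}
 |\rho_{tu}| < \frac{0.24}{\eta}\,\frac{m_{H^+}}{\rm TeV},
\label{eq:tu}
\end{equation}
with a 4\% uncertainty from Eq.~(\ref{eq:master}).
The limit is 0.047, 0.069 and 0.091 at 200, 300 and 400~GeV,
to be compared with 0.13--0.15~\cite{HHM} for neutral scalars of similar mass.
It does not depend on the neutral scalar masses or mixing,
nor on branching fractions,
and it continues to apply beyond the kinematic reach of the LHC.

Eqs.~(\ref{eq:x}) and (\ref{eq:Delta}) both contain $\eta|\rho_{tu}|$.
Eliminating it removes the unknown quark coupling together with its running,
and leaves the sum rule
\begin{equation}
 \Delta = 5.3\times10^{-4}\; x_\mu^2\,
 \Bigl(\frac{0.01}{\rho_\mu}\Bigr)^2 \Bigl(\frac{m_{H^+}}{\rm TeV}\Bigr)^2 .
\label{eq:sum}
\end{equation}
For the $\bar\nu_\tau$ mechanism, $x_\mu^2 = r_\mu - 1$ is simply the fractional excess.
For any $\rho^\ell$ one has $x_\mu \ge |\sqrt{r_\mu}-1|$,
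so a deviation in $B\to\mu\bar\nu$ sets a floor on $\Delta$.
Conversely, the limit on $\Delta$ gives
\begin{equation}
 x_\ell < 0.112\,\frac{\rho_\ell}{\lambda_\ell}\,\frac{\rm TeV}{m_{H^+}},
\label{eq:xmax}
\end{equation}
for each lepton flavor.
Eqs.~(\ref{eq:range}) and (\ref{eq:xmax}) fix the values of
${\cal R}_B^{\mu/\tau}$ that kaon data allow for given lepton couplings.

\begin{table}[t]
\caption{Largest $m_{H^+}$, in TeV, for which ${\cal R}_B^{\mu/\tau}$
can be 2 or 1.5 times its SM value.
The first four rows follow from Eq.~(\ref{eq:xmax}),
with one lepton coupling turned on.
The last two follow from Eqs.~(\ref{eq:Z2r}) and (\ref{eq:opt}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\hat{\cal R} = 2$ & $\hat{\cal R} = 1.5$ \\ \hline
$|\rho_{\mu\mu}| = \lambda_\mu$  & 0.27 & 0.50 \\
$|\rho_{\mu\mu}| = 3\lambda_\mu$ & 0.81 & 1.5 \\
$|\rho_{\tau\mu}| = 0.01$        & 1.8  & 2.6 \\
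$|\rho_{\tau\mu}| = 0.02$        & 3.7  & 5.2 \\ \hline
$Z_2$ model, $y = 1$             & 50   & 68 \\
Any couplings of norm $\le 1$    & 52   & 71 \\
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{Interpretation in g2HDM.---}

Consider first the lepton couplings favored in Ref.~\cite{HKMW},
$|\rho_{\mu\mu}| \lesssim 3\lambda_\mu$ and $|\rho_{\tau\mu}| \lesssim 0.02$.
Table~\ref{tab} lists the largest mass for which each gives a stated enhancement.
We show $\hat{\cal R} = 2$ for comparison with that work,
although the new upper limit disfavors a doubled muon rate,
and we also show $\hat{\cal R} = 1.5$.

Kaon data leave the $\bar\nu_\tau$ mechanism open up to several TeV,
with $|\rho_{tu}|$ no larger than about unity, and close it above.
The $\bar\nu_\mu$ mechanism need not be marginal:
at 300~GeV, $|\rho_{\mu\mu}| = \lambda_\mu$ permits $r_\mu$ up to 1.9.
For heavier $H^+$, the kaon bound is stronger than the direct measurement.
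The limit $r_\mu < 1.6$ means $x_\mu < 0.78$ for $\bar\nu_\tau$,
and $x_\mu < 0.27$ for constructive $\bar\nu_\mu$.
Eq.~(\ref{eq:xmax}) improves on these above 2.4~TeV for $|\rho_{\tau\mu}| = 0.01$,
and above 0.42~TeV for $|\rho_{\mu\mu}| = \lambda_\mu$.

By Eq.~(\ref{eq:sum}), a much heavier $H^+$ needs a much larger $\rho_\mu$.
It was argued~\cite{HKMW} that $\rho_{\mu\mu} \gg \lambda_\mu$ requires fine tuning.
A symmetry can remove this objection.
We combine ingredients of the top-specific~\cite{DK},
up-specific~\cite{CTTY} and muon-specific~\cite{ASY} models.

Take doublets $\Phi_+$ and $\Phi_-$, even and odd under a softly broken $Z_2$,
with vacuum values $v\sin\beta$ and $v\cos\beta$.
The only odd fermions are $\mu_R$ and one right-handed up-type quark.
Let $P$ project on the odd fields in the mass basis,
\begin{align}
 &P^d = 0, \quad P^\ell = {\rm diag}(0,1,0), \quad P^u = nn^\dagger, \nonumber\\
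 &n = (\cos\theta,\, 0,\, e^{i\phi}\sin\theta)^T .
\end{align}
With $\lambda$ the diagonal SM Yukawa matrix of each sector, choose
\begin{equation}
 Y_+ = \frac{\lambda\,(1-P)}{\sin\beta}, \qquad Y_- = \frac{\lambda P}{\cos\beta}.
\end{equation}
These couplings respect the $Z_2$.
Since $Y_+\sin\beta + Y_-\cos\beta = \lambda$,
they reproduce the masses and CKM matrix for all $\beta$, $\theta$ and $\phi$.
The orthogonal combination is
\begin{equation}
 \rho = \lambda\,\bigl[(1-P)\cot\beta - P\tan\beta\bigr].
\label{eq:rho}
\end{equation}
Now set $\tan\beta = y/\lambda_\mu \gg 1$,
and fix $\theta \cong \lambda_\mu/\lambda_t$ such that $|\rho_{tu}| = y$.
Then
\begin{equation}
 \rho_{\mu\mu} = -y, \quad \rho_{tu} = -y\,e^{i\phi}, \quad
 \rho_{uu} \cong -y\,\frac{\lambda_u}{\lambda_\mu},
\end{equation}
while $\rho_{cu} = 0$, and all other elements are below
$2\times10^{-3}$ for $0.29 \le y \le 1$.
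The muon is light because $\Phi_-$ has a small vacuum value,
which is protected by the $Z_2$.
No cancellation is involved.

Eq.~(\ref{eq:r}) gives $r_\tau = 1$ up to terms of order $x_\mu\cot^2\beta$, and
\begin{equation}
 \hat{\cal R} = |1 - x_\mu e^{i\chi}|^2, \qquad
 x_\mu = \eta\,y^2\,\frac{M^2}{m_{H^+}^2},
\label{eq:Z2r}
\end{equation}
where $\chi$ takes all values as $\phi$ varies.
For each $m_{H^+}$ from 14 to 50~TeV,
some $y$ between 0.29 and 1 gives $x_\mu = \sqrt2-1$.
The model then realizes every $\hat{\cal R}$ from 0.34 to 2.

This mass range is nearly the largest possible.
Allow arbitrary complex Yukawa matrices with
$\|\rho^u\| + \|\rho^d\| \le 1$ and $\|\rho^\ell\| \le 1$,
where the norm is the largest singular value.
Then $|q|$, $\rho_\mu$ and $\rho_\tau$ are at most 1.
With $X = \eta M^2/m_{H^+}^2$, we have
$x_\mu \le X$ and $x_\tau \le X m_\mu/m_\tau$.
Solving Eq.~(\ref{eq:range}) for $X$, an enhancement requires
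\begin{equation}
 \frac{\eta M^2}{m_{H^+}^2} \ge
 \frac{\sqrt{\hat{\cal R}} - 1}{1 + (m_\mu/m_\tau)\sqrt{\hat{\cal R}}}.
\label{eq:opt}
\end{equation}
For $\hat{\cal R} = 2$ this means $m_{H^+} \le 52$~TeV,
whatever the flavor pattern.

We next test the model against other data,
for $x_\mu \le 0.42$ and $m_{H^+} = 14$--50~TeV.
The extra scalars are too heavy to be produced at the LHC.
All lepton Yukawa matrices are diagonal,
so charged lepton flavor is conserved to all orders, neutrino masses aside.
By Eq.~(\ref{eq:rho}), no neutral scalar changes
$d$-type flavor or $c \to u$ at tree level.
The remaining effects are controlled by
\begin{equation}
 \frac{y^2}{m_{H^+}^2} = \frac{x_\mu}{\eta M^2} < \frac{1}{(48~{\rm TeV})^2},
\label{eq:contact}
\end{equation}
which is about $10^{-5}$ of Fermi strength.

Since $\xi_c = 0$ and $\xi_u = \lambda_u/\lambda_\mu < 0.009$,
Eq.~(\ref{eq:kappa}) gives $|\kappa| < 2.9$,
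and Eq.~(\ref{eq:Delta}) then gives $|\Delta| < 10^{-4}$.
From Eq.~(\ref{eq:g}), $|g_d| < 2.1\,y|V_{td}|$ and $|g_s| < 1.06\,y|V_{ts}|$.
The analogs of Eq.~(\ref{eq:r}) therefore shift the
$K\to\mu\bar\nu$ and $\pi\to\mu\bar\nu$ rates by at most about
$3\times10^{-4}$ and $3\times10^{-5}$,
well below the errors of present universality tests~\cite{PDG}.
The $H^+$ box for $K$ and $B$ mixing has coefficient
$(g_i^*g_j)^2/(128\pi^2m_{H^+}^2)$~\cite{CKG}.
This is less than $10^{-4}$ of the SM top box,
$0.05\,(V_{ti}^*V_{tj})^2\,{\rm TeV}^{-2}$.

For other observables we rely on power counting.
Penguins carry the same CKM-like factors $g_i^*g_j$,
and are of relative order $y^2v^2/m_{H^+}^2 \sim 3\times10^{-5}$, up to logarithms.
Dipole operators of $u$ and $\mu$ are odd under the $Z_2$,
and so remain proportional to $m_u$ and $m_\mu$.
Mixing of the 125~GeV boson with the heavy doublet is of order
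$\cot\beta\,v^2/m_{H^+}^2$~\cite{GH}.
None of these comes near current sensitivity.

\paragraph{Discussion.---}

Eqs.~(\ref{eq:range}), (\ref{eq:kappa}) and (\ref{eq:opt}) assume no flavor pattern.
The limit on $\rho_{tu}$ and the sum rule do,
as they require that $\Delta$ not be canceled by other couplings.
For the Cheng-Sher~\cite{CS} values $|\rho_{cu}| = 1.6\times10^{-4}$
and $|\rho_{uu}| = 7\times10^{-6}$,
Eq.~(\ref{eq:kappa}) gives $|\kappa| < 0.1$ at the 300~GeV limit,
and less for heavier $H^+$.
The limit then moves by at most about 5\%.
A diagonal $\rho^d$ of SM Yukawa strength adds scalar and tensor operators,
which we estimate from Ref.~\cite{Master} at 4\% of $\Delta$.
Loops with other extra top couplings were found to lower $\varepsilon'/\varepsilon$
by at most about $5\times10^{-4}$ at the masses studied in Ref.~\cite{HK}.
Allowing for this in full weakens Eq.~(\ref{eq:tu}) by 13\%.

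A complete cancellation is possible.
For example, $\Delta$ vanishes if $g_s = 0$,
which needs $|\rho_{cu}| \cong 0.04\,|\rho_{tu}|$ with a particular phase.
We do not claim a bound that survives such alignment.
Nor have we recast LHC dijet and $\mu\nu$ resonance searches,
which could remove part of the region below the first four rows of Table~\ref{tab}.
The $Z_2$ model at $m_{H^+} \ge 14$~TeV is free of this caveat,
but like any very heavy doublet it leaves the lightness of the 125~GeV boson unexplained.

The sum rule gains force as the SM prediction for $\varepsilon'/\varepsilon$ improves.
For $|\rho_{\tau\mu}| = 0.01$, a 50\% excess in $B\to\mu\bar\nu$ implies
$\Delta = 2.6\times10^{-4}$ at 1~TeV, and $1.1\times10^{-3}$ at 2~TeV.
If the low dual QCD estimate is confirmed,
$\rho_{tu}$ has the right sign to fill the gap.
Belle~II aims at 5--6\% precision on each leptonic mode~\cite{B2book}.
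At that level QED corrections~\cite{CFKN} must be included,
and a $2\sigma$ effect in Eq.~(\ref{eq:Z2r}) corresponds to
$m_{H^+} \simeq 120$~TeV for $y = 1$.

\paragraph{Conclusion.---}

The coupling $\rho_{tu}$ that enhances $B\to\mu\bar\nu$
also raises $\varepsilon'/\varepsilon$ at tree level.
Barring cancellation, kaon data bound it more tightly than the LHC limits known to us,
and confine a sizable enhancement to $m_{H^+}$ of at most several TeV
when the lepton couplings are at the percent level.
A $Z_2$ symmetry that singles out the up quark and the muon
carries the same effect to 50~TeV,
close to the limit for couplings of unit strength.
Should Belle~II find ${\cal R}_B^{\mu/\tau} \ne 0.0045$,
$\varepsilon'/\varepsilon$ will help tell these two situations apart.

\end{document}
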